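\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setenumerate[1]{label=\textup{(\roman*)},leftmargin=*}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\rsd}{\ensuremath{\mathit{RSD}}}
\newcommand{\sd}{\ensuremath{\mathit{SD}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\per}{per}

\begin{document}

\title{The Computational Complexity of\\ Random Serial Dictatorship and Its Axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\emph{Random serial dictatorship ($\rsd$)} is strategyproof, is \emph{ex post} efficient, and treats equals equally, but its probabilities are \#P-hard to compute. We show that \emph{every} random assignment mechanism with these three properties is \#P-hard to compute, even if all rankings are within six adjacent swaps of a common ranking. Relaxing the properties helps only as much as sampling does: every inverse polynomial error is attainable in randomized polynomial time, whereas attaining a superpolynomially small error is \#W[1]-hard. For voting, we determine the optimal exponents for the multiplicative approximation of $\rsd$ probabilities.
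\end{abstract}

\maketitle

\section{Introduction}

Collective decisions without money often rely on lotteries. In the \emph{assignment setting}, $n$ agents rank $n$ houses, and a mechanism specifies how likely each agent is to receive each house. In the \emph{voting setting}, the agents rank an explicit list of alternatives, possibly with ties, and a single alternative is drawn.

A standard mechanism for both settings is \emph{random serial dictatorship ($\rsd$)}, which lets the agents choose in a uniformly random order. It satisfies three basic axioms: strategyproofness, \emph{ex post} efficiency, and equal treatment of equals. \citet{ABB13} showed that computing its probabilities is \#P-complete in both settings. \citet{SS15} independently obtained the result for assignment and proved that, in this setting, even deciding whether a probability is positive is NP-complete. Parametrized algorithms were given by \citet{AM14}.

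These results concern one mechanism, and the axioms leave room for others. They characterize $\rsd$ for three agents and three houses \citep{BM01}, but \citet{BE25} constructed further mechanisms for all $n\ge5$. \citet{BH26} determined all market sizes for which the characterization holds. When the numbers of agents and houses differ, the axioms even permit mechanisms that dominate $\rsd$ \citep{BH26,CP26}. One may therefore hope to keep the axioms and avoid the computational cost.

Our main result rules this out. \emph{Every} assignment mechanism that satisfies the three axioms is \#P-hard to compute (Theorem~\ref{thm:main}). A single evaluation of the mechanism reveals the permanent of a matrix, at a profile in which each ranking is at most six adjacent swaps away from a common ranking. None of the axioms can be omitted. We also determine how much error has to be tolerated, in the axioms and in the output, before the problem becomes tractable. Error $n^{-c}$ is attainable for every constant $c$, whereas attaining error $n^{-\omega(1)}$ is \#W[1]-hard (Theorem~\ref{thm:robust}). We do not know whether the NP-hardness result of \citet{SS15} also extends to all mechanisms that satisfy the axioms.

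In our assignment profiles, at most one agent dissents on each pair of houses. Deriving probabilities from the axioms by successive changes of rankings is an established technique \citep{BM01,CC17,BGR23}, and \citet{BH26} in particular argue by induction on the amount of disagreement. We claim no novelty for the fact that the axioms determine the outcome at such nearly unanimous profiles. Our contribution is a formula for this outcome that is stable under errors and encodes hard counting problems.

In the voting setting, positivity of an $\rsd$ probability can be tested efficiently \citep{ABB13}, which leaves open the possibility of good multiplicative approximations. We show that the best factor attainable in polynomial time is $(n!)^{1/2}$ in general and $2^{n/2}$ for dichotomous preferences, in the sense that the constant $1/2$ cannot be lowered unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:voting}).

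\section{Preliminaries}

We write $[t]=\{1,\dots,t\}$ and $(n)_r=n(n-1)\cdots(n-r+1)$, with $[0]=\emptyset$ and $(n)_0=1$. The set of agents is $N=[n]$.

In the voting setting, a \emph{profile} $R$ lists a weak order $R_i$ over a set $A$ of alternatives for each agent $i$. A weak order is \emph{dichotomous} if it has at most two indifference classes. As in \citep{ABB13}, we assume that any two alternatives are strictly compared by some agent. Given a permutation $\pi$ of $N$, \emph{serial dictatorship} lets each agent in turn discard all but his favorites among the remaining alternatives. The surviving alternative is $\sd(R,\pi)$. Thus $\sd(R,\pi)=a$ if and only if, for every $b\neq a$, the first agent in $\pi$ who is not indifferent between $a$ and $b$ prefers $a$. The \emph{$\rsd$ probability} of $a$ is the probability of this event for uniformly random $\pi$.

In the assignment setting, the set of houses is $H=[n]$ and each $R_i$ is a linear order over $H$. A \emph{top set} of $R_i$ consists of its $t$ best houses, for some $t\ge0$. A \emph{mechanism} $f$ maps every profile $R$, for every $n$, to a lottery over bijections from $N$ to $H$. We let $f_{ih}(R)$ be the probability that $i$ receives $h$ and put $f_i(R,U)=\sum_{h\in U}f_{ih}(R)$. \emph{Computing $f$} means computing the matrix $(f_{ih}(R))$. For $\eps=\eps(n)\ge0$, we call $f$ \emph{$\eps$-admissible} if the following conditions hold at every profile $R$.
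\begin{enumerate}
\item \emph{Strategyproofness.} If $R'$ differs from $R$ only in the ranking of $i$, then $f_i(R',U)\le f_i(R,U)+\eps$ for every top set $U$ of $R_i$.
\item \emph{Ex post efficiency.} The assignment drawn from $f(R)$ is Pareto optimal with probability at least $1-\eps$.
\item \emph{Equal treatment of equals.} If $R_i=R_j$, then $|f_i(R,U)-f_j(R,U)|\le\eps$ for all $U\subseteq H$.
\end{enumerate}
For $\eps=0$ these are the usual axioms, and we call $f$ \emph{admissible}.

Our reductions start from the following known results.

\begin{lemma}[\citet{DGKR05}]\label{lem:cover}
For every $\delta\in(0,1/2)$, it is NP-hard to distinguish hypergraphs on $v$ vertices that have a vertex cover of size at most $\delta v$ from those in which every vertex cover has size at least $(1-\delta)v$.\footnote{The construction in \citep{DGKR05} uses vertex weights. As noted there, these can be removed by duplicating vertices.}
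\end{lemma}

\begin{lemma}[\citet{DL92}]\label{lem:per}
Computing the permanent of a $0/1$ matrix with exactly three ones in each row and each column is \#P-hard.
\end{lemma}

\begin{lemma}[\citet{C13}]\label{lem:match}
Counting the matchings with $k$ edges in a graph is \#W[1]-hard with respect to the parameter $k$.\footnote{An algorithm with running time $g(k)\cdot\mathrm{poly}(v)$ on graphs with $v$ vertices, for a computable function $g$, is called a \emph{fixed-parameter algorithm}. Such an algorithm for counting matchings would yield one for counting cliques and would refute the exponential time hypothesis.}
\end{lemma}

\section{Voting Setting}

An algorithm approximates a probability $p$ \emph{within factor $\alpha$} if its output lies in $[p/\alpha,\alpha p]$. We show that testing whether $p$ is positive, and then returning a number that depends only on $n$, is essentially optimal.

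\begin{theorem}\label{thm:voting}
Let $\eta\in(0,1/2)$. In the voting setting, the $\rsd$ probability of an alternative can be approximated within factor $\lceil(n!)^{1/2}\rceil$ in polynomial time, and approximating it within factor $(n!)^{1/2-\eta}$ is NP-hard. For dichotomous preferences, the corresponding factors are $\lceil2^{n/2}\rceil$ and $2^{(1/2-\eta)n}$.
\end{theorem}

\begin{proof}
Let $p$ be the $\rsd$ probability of $a$. Whether $p>0$ can be decided in polynomial time \citep[Theorem~1]{ABB13}. If $p>0$, then $p\ge1/n!$, and we return $1/\lceil(n!)^{1/2}\rceil$. Suppose in addition that preferences are dichotomous, and let $X$ be the set of agents who have $a$ among their favorites. For every $b\ne a$, some agent strictly prefers $a$ to $b$, and this agent is in $X$. Hence every permutation that begins with the agents in $X$ selects $a$. This gives $p\ge1/\binom n{|X|}\ge2^{-n}$, and we return $1/\lceil2^{n/2}\rceil$.

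For hardness, take a hypergraph $(V,E)$ as in Lemma~\ref{lem:cover}, where $v=|V|$ may be assumed to be large. An approximation within factor $\alpha$ separates the two cases of the lemma if our bounds on $p$ differ by a factor greater than $\alpha^2$.

\emph{General preferences.} Let $L=v^{\lceil1/\delta\rceil}$. The agents are the pairs in $V\times[L]$, so that $n=vL$ and $v\le n^\delta$. Besides $a$, there is one alternative for every $u\in V$, $l\in\{2,\dots,L\}$, and $e\in E$. Agent $(u,l)$ ranks it above $a$. Agent $(u,l-1)$ and the agents in $(e\times\{L\})\setminus\{(u,l)\}$ rank it below $a$. Everybody else ties it with $a$. Each agent is indifferent among the alternatives above $a$, and also among those below $a$. Alternatives that are tied by all agents are merged. A permutation selects $a$ if and only if every agent $(u,l)$ with $l\ge2$ is preceded by $(u,l-1)$ or by all of $C\times\{L\}$ for some vertex cover $C$.

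If $C$ is a cover with $|C|\le\delta v$, then every permutation that begins with $C\times[L]$ in lexicographic order selects $a$. Hence $p\ge n^{-\delta n}$.

Now suppose that all covers have size at least $(1-\delta)v$. In a permutation that selects $a$, consider the shortest prefix that contains $C\times\{L\}$ for some cover $C$. Every agent $(u,l)$ with $l\ge2$ in this prefix is preceded by $(u,l-1)$. So the prefix contains $C\times[L]$, and each of its entries is determined by its first coordinate and the earlier entries. There are thus at most $v$ choices for each of the first $\lceil(1-\delta)n\rceil$ positions, and
\[p\le v^nn^{\delta n}/n!\le n^{2\delta n}/n!.\]
Since $n^n\le(n!)^2$, the two bounds differ by a factor of at least $(n!)^{1-6\delta}$. It suffices to take $\delta<\eta/3$.

\emph{Dichotomous preferences.} We use the set cover profile of \citet{ABB13} with $n=2v$ agents and $A=E\cup\{a\}$. For each vertex there is an agent whose favorites are $a$ and the edges that avoid this vertex. The remaining $v$ agents, the \emph{opponents}, prefer all edges to $a$. A permutation selects $a$ if and only if the vertices before the first opponent form a cover.

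Let $\theta$ be the binary entropy of $\delta$, so that $\binom ni\le2^{\theta n}$ for $i\le\delta n$. A cover $C$ with $|C|\le\delta v$ precedes all opponents with probability $1/\binom{v+|C|}{|C|}$, and so $p\ge2^{-\theta n}$. If all covers have size at least $c=\lceil(1-\delta)v\rceil$, then the first $c$ positions must be occupied by vertices, and
\[p\le\binom{n-c}{v-c}\Big/\binom nv\le(n+1)\,2^{\theta n-n}.\]
The bounds differ by the factor $2^{(1-2\theta)n}/(n+1)$, and it suffices to choose $\delta$ such that $\theta<\eta$.
\end{proof}

\section{Assignment Setting}

We now consider arbitrary admissible mechanisms. All profiles in our reductions are obtained from the \emph{reference ranking} $1\succ2\succ\dots\succ n$ by letting some agents move some houses upwards.

An \emph{interval system of size $m$} consists of a set $K\subseteq[m-1]$ of agents and a family of integer intervals $(s,u]=\{s+1,\dots,u\}$ with $0\le s<u<m$. Each interval is \emph{owned} by one agent in $K$, subject to two conditions.
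\begin{itemize}[leftmargin=3em]
\item[(S1)] Different intervals have different right endpoints.
\item[(S2)] If $(s,u]$ and $(s',u']$ have the same owner and $u<u'$, then $u<s'$.
\end{itemize}
Let $n\ge4m$. The \emph{modified ranking} of $j\in K$ arises from the reference ranking by moving house $u+1$ directly above house $s+1$, for each interval $(s,u]$ that $j$ owns. By (S2), these moves affect disjoint blocks of houses. By (S1), no other agent ranks $u+1$ above a house with a smaller number. For $J\subseteq K$, let $R^J$ be the profile in which the agents in $J$ have their modified rankings and all others have the reference ranking. In particular, agent $n$ always has the reference ranking.

For $j\in K$ and $t\in\{0,\dots,n\}$, let $\rho_j(t)=s$ if $t$ lies in an interval $(s,u]$ owned by $j$, and $\rho_j(t)=t$ otherwise. Then $[\rho_j(t)]$ is a top set of both the reference ranking and the modified ranking of $j$. For a function $\varphi$ on $\{0,\dots,n\}$, put
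\[(D_j\varphi)(t)=\varphi(t)-\varphi(\rho_j(t)).\]
With $\id(t)=t$, define
\begin{equation}\label{eq:gamma}
\Gamma_J=\sum_{r=0}^{|J|}\frac1{(n)_{r+1}}\sum_{\substack{j_1,\dots,j_r\in J\\ \text{distinct}}}D_{j_1}\cdots D_{j_r}\id.
\end{equation}
The next lemma shows that this function describes the lottery of agent $n$ under every admissible mechanism.

\begin{lemma}\label{lem:formula}
If $f$ is $\eps$-admissible, then $|f_n(R^J,[t])-\Gamma_J(t)|\le6\eps$ for all $J\subseteq K$ and $t\in\{0,\dots,n\}$.
\end{lemma}

\begin{proof}
Write $g_J(t)=f_n(R^J,[t])$ and $J-j=J\setminus\{j\}$. For $i\notin J$, equal treatment of equals gives $|f_i(R^J,[t])-g_J(t)|\le\eps$.

Consider $j\in J$. Suppose that $j$ receives a house $x$ from one of his intervals $(s,u]$. He prefers $u+1$ to $x$, while the holder of $u+1$ prefers $x$ to $u+1$, so the assignment is not Pareto optimal. It follows that consecutive terms in the list
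\[f_j(R^J,[t]),\quad f_j(R^J,[\rho_j(t)]),\quad f_j(R^{J-j},[\rho_j(t)]),\quad g_{J-j}(\rho_j(t))\]
differ by at most $\eps$. The three steps use efficiency, strategyproofness in both directions, and equal treatment of equals, respectively. Since $\sum_{i\in N}f_i(R^J,[t])=t$, we obtain
\begin{equation}\label{eq:rec}
\Bigl|(n-|J|)\,g_J(t)+\sum_{j\in J}g_{J-j}(\rho_j(t))-t\Bigr|\le3n\eps.
\end{equation}

We next verify that $\Gamma$ solves this recurrence exactly. For $S\subseteq K$, let $c_S$ be the sum of the terms of $\Gamma_K$ with $\{j_1,\dots,j_r\}=S$, including their factor $1/(n)_{r+1}$. Then $\Gamma_J=\sum_{S\subseteq J}c_S$ and $nc_\emptyset=\id$. Grouping the terms by $j_1$ shows that $(n-|S|)c_S=\sum_{j\in S}D_jc_{S-j}$ for $S\ne\emptyset$. Therefore,
\[(n-|J|)\Gamma_J+\sum_{j\in J}\Gamma_{J-j}=\sum_{S\subseteq J}(n-|S|)c_S=\id+\sum_{j\in J}D_j\Gamma_{J-j}.\]
By the definition of $D_j$, this says that
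\[(n-|J|)\Gamma_J(t)+\sum_{j\in J}\Gamma_{J-j}(\rho_j(t))=t.\]
We compare this identity with \eqref{eq:rec} and use induction on $|J|$. As $|J|\le n/4$,
\[(n-|J|)\,|g_J(t)-\Gamma_J(t)|\le3n\eps+6|J|\eps\le6(n-|J|)\eps.\qedhere\]
\end{proof}

To isolate useful terms of \eqref{eq:gamma}, we measure the effect of one agent swapping his two best houses. Call an interval system \emph{rooted} if agent $1$ owns only the interval $(0,1]$ and all other intervals $(s,u]$ have $s\ge1$. Put $K'=K\setminus\{1\}$. A \emph{route} of length $r$ from $t\in[m]$ is a sequence of distinct agents $j_1,\dots,j_r\in K'$ such that applying $\rho_{j_1},\dots,\rho_{j_r}$ in this order takes $t$ to $1$.

\begin{lemma}\label{lem:routes}
Consider a rooted system of size $m$ and let $t\in[m]$. Suppose that every route from $t$ has length at least $\ell$, and that $Z$ routes from $t$ have length exactly $\ell$. Then
\[\Delta(n):=\Gamma_K(t)-\Gamma_{K'}(t)=\sum_{r=\ell}^{|K'|}\frac{W_r}{(n)_{r+2}},\]
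where the $W_r$ are integers independent of $n$ with $W_\ell=(-1)^\ell Z$ and $|W_r|\le(2m)^r$.
\end{lemma}

\begin{proof}
The difference consists of the terms of $\Gamma_K$ that involve agent $1$. We have $D_1\varphi=(\varphi(1)-\varphi(0))\chi$, where $\chi$ is the indicator function of $\{1\}$. For $j\in K'$, the function $D_j\varphi$ vanishes at $0$ and $1$, so $D_1D_j=0$. Hence only sequences that end with agent $1$ contribute. As $D_1\id=\chi$, we get $\Delta(n)=\sum_{r=0}^{|K'|}W_r/(n)_{r+2}$ with
\[W_r=\sum_{\substack{j_1,\dots,j_r\in K'\\ \text{distinct}}}(D_{j_1}\cdots D_{j_r}\chi)(t).\]
Expanding the operators gives one term for each subsequence of $j_1,\dots,j_r$. A subsequence of length $q$ contributes $(-1)^q$ if it is a route from $t$, and $0$ otherwise. Thus $W_r=0$ for $r<\ell$, $W_\ell=(-1)^\ell Z$, and $|W_r|\le2^rm^r$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
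Every assignment mechanism that is strategyproof, is ex post efficient, and treats equals equally is \#P-hard to compute. This holds even for profiles in which each ranking differs from the reference ranking by at most six adjacent swaps and no pair of houses is reversed by more than one agent.
\end{theorem}

\begin{proof}
Let $f$ be admissible and let $Q$ be a $k\times k$ matrix as in Lemma~\ref{lem:per}. By repeatedly removing a perfect matching, we find in polynomial time permutations $\sigma_0,\sigma_1,\sigma_2$ of $[k]$ such that the ones of column $l$ lie in the three rows $\sigma_0(l),\sigma_1(l),\sigma_2(l)$.

We build a rooted system of size $m=4k+2$ in which $K'$ contains one agent for each row and one for each column. For every $l\in[k]$,
\begin{itemize}
\item the agent of column $l$ owns $(4l-2,\,4l+1]$, and
\item for $c\in\{0,1,2\}$, the agent of row $\sigma_c(l)$ owns $(4l-3,\,4l-2+c]$.
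\end{itemize}
Together with $(0,1]$, these intervals have the distinct right endpoints $1,\dots,4k+1$, so (S1) holds. A row agent owns at most one interval for each $l$, and this interval satisfies $s=4l-3$ and $u\le4l$. So (S2) holds as well. The ranking of a row agent arises from $1+2+3=6$ adjacent swaps, that of a column agent from three, and that of agent $1$ from one. By (S1), no pair is reversed by two agents.

Consider the routes from $t=4k+1$. The point $4l+1$ is moved only by the agent of column $l$, who takes it to $4l-2$. The point $4l-2$ is moved only by the agents of the three rows with a one in column $l$, each of whom takes it to $4(l-1)+1$. A route must therefore use all $2k$ agents of $K'$. It amounts to choosing a one in each column, in pairwise distinct rows. Hence there are $\per(Q)$ routes, and the sum in Lemma~\ref{lem:routes} has a single term:
\begin{equation}\label{eq:per}
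\Delta(n)=\frac{\per(Q)}{(n)_{2k+2}}.
\end{equation}

Let $n=4m$ and consider house $m=t+1$. No interval contains $m$, so $\Gamma_J(m)=m/n$ for all $J$. Lemma~\ref{lem:formula} gives $f_{n,m}(R^J)=m/n-\Gamma_J(t)$. Both $[t]$ and $[m]$ are top sets of agent $1$ whether or not he swaps his two best houses. Strategyproofness and equal treatment of equals thus yield $f_{1,m}(R^K)=f_{1,m}(R^{K'})=f_{n,m}(R^{K'})$. With \eqref{eq:per}, we conclude that
\[\per(Q)=(n)_{2k+2}\,\bigl(f_{1,m}(R^K)-f_{n,m}(R^K)\bigr).\qedhere\]
\end{proof}

By \eqref{eq:gamma}, the two probabilities in the last equation are integer multiples of $1/n!$. They can therefore be found by binary search with $O(n\log n)$ comparisons, as in \citep{ABB13}.

\begin{corollary}
For every admissible mechanism $f$, deciding whether $f_{ih}(R)\ge q$ for given $R$, $i$, $h$, and rational $q$ is \#P-hard under Turing reductions.
\end{corollary}

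All three axioms are needed in Theorem~\ref{thm:main}. The uniform lottery fails only efficiency, a fixed serial dictatorship fails only equal treatment of equals, and the probabilistic serial mechanism \citep{BM01} fails only strategyproofness. Each of them is computable in polynomial time.

It remains to examine whether small violations of the axioms help. For this purpose we use short routes, whose contribution to $\Delta(n)$ is only polynomially small. The longer routes are filtered out by varying $n$. This is an error-tolerant form of the interpolation method of \citet{V79}, which \citet{ABB13} applied to $\rsd$.

\begin{lemma}\label{lem:extract}
In the setting of Lemma~\ref{lem:routes}, let $1\le\ell\le m$ and let $M\ge32m^2$ be an integer. Given rational numbers $\widetilde\Delta(n)$ with $|\widetilde\Delta(n)-\Delta(n)|\le n^{-2\ell-2}$ for $n=M,2M,\dots,(\ell+1)M$, one can compute $Z$ in polynomial time.
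\end{lemma}

\begin{proof}
Put $W_r=0$ for $r>|K'|$ and $P(n)=\sum_{r=\ell}^{2\ell}W_r\,(n-r-2)_{2\ell-r}$. This polynomial has degree at most $\ell$, and its coefficient of $n^\ell$ is $W_\ell$. By Lemma~\ref{lem:routes},
\[(n)_{2\ell+2}\,\Delta(n)=P(n)+\sum_{r=2\ell+1}^{|K'|}\frac{W_r}{(n-2\ell-2)_{r-2\ell}}.\]
All factors in the denominators are at least $n-m\ge M/2$. The absolute value of the sum is therefore at most
\[(2m)^{2\ell}\sum_{i\ge1}(4m/M)^i\le\tfrac17(M/8)^\ell.\]
Hence $(n)_{2\ell+2}\widetilde\Delta(n)$ differs from $P(n)$ by at most $\frac17(M/8)^\ell+1\le(M/8)^\ell$. We substitute these approximations into the finite difference formula
\[W_\ell=\frac1{\ell!\,M^\ell}\sum_{i=0}^\ell(-1)^{\ell-i}\binom\ell iP\bigl((i+1)M\bigr).\]
The resulting error is at most $2^\ell/8^\ell\le1/4$, so rounding recovers $W_\ell=(-1)^\ell Z$.
\end{proof}

Say that an algorithm has \emph{error} $\eps(n)$ if there is an $\eps(n)$-admissible mechanism $f$ such that, on every profile $R$, the algorithm returns all entries $f_{ih}(R)$ up to an additive error of $\eps(n)$. A randomized algorithm has to do so with probability at least $2/3$.

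\begin{theorem}\label{thm:robust}
The following statements hold in the assignment setting.
\begin{enumerate}
\item For every constant $c>0$, some randomized polynomial-time algorithm has error $n^{-c}$.
\item Let $\gamma\colon\mathbb N\to\mathbb N$ be computable, nondecreasing, and unbounded. A (randomized) polynomial-time algorithm with error $n^{-\gamma(n)}$ yields a (randomized) fixed-parameter algorithm for every problem in \#W[1].
\item For every constant $\delta>0$, attaining error $2^{-n^\delta}$ is \#P-hard.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (i) is the usual sampling argument. By Hoeffding's inequality and a union bound over the $n^2$ entries, it suffices to average $O(n^{2c}\log n)$ independent runs of $\rsd$.

For the other statements, consider an algorithm with error $\eps$ and a rooted system. We run the algorithm on $R^K$ and on $R^{K'}$, add up the first $t$ entries of row $n$ in each output, and subtract. By Lemma~\ref{lem:formula}, the result $\widetilde\Delta(n)$ satisfies
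\begin{equation}\label{eq:estimate}
|\widetilde\Delta(n)-\Delta(n)|\le(2n+12)\eps\le n^2\eps.
\end{equation}
If the algorithm is randomized, we first make its failure probability sufficiently small by taking entrywise medians of repeated runs.

For (iii), take the system from the proof of Theorem~\ref{thm:main}. Choose $n\ge4m$, polynomially bounded in $k$, such that $n^{2k+4}2^{-n^\delta}<1/2$. By \eqref{eq:per} and \eqref{eq:estimate}, $\per(Q)$ is the integer nearest to $(n)_{2k+2}\widetilde\Delta(n)$.

For (ii), we count the matchings with $k$ edges in a simple graph with vertex set $\{2,\dots,v-1\}$. Let $\ell=4k$. For $l\ge0$ and $p\in[v]$, call
\[x(l,p)=1+(lv+p-1)v^2\]
a \emph{point of level $l$}. Each level $l\in[\ell]$ will carry at most $v^2$ \emph{arcs} $(p,q)\in[v]^2$, which are given distinct numbers $c\in\{0,\dots,v^2-1\}$. Such an arc stands for the interval
\[\bigl(x(l-1,q),\;x(l,p)+c\bigr].\]
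Fix $\alpha,\beta\in\{0,1\}^k$. The set $K'$ contains one agent for each vertex, and a separate agent for each arc that is called private below. For every $i\in[k]$,
\begin{itemize}
\item level $4i$ has an arc $(1,y)$, owned by the agent of $y$, for each vertex $y$;
\item level $4i-1$ has a private arc $(a-\alpha_i,\,b+\beta_i)$ for each edge $\{a,b\}$ with $a<b$;
\item level $4i-2$ has an arc $(z,1)$, owned by the agent of $z$, for each vertex $z$;
\item level $4i-3$ has one private arc $(1,1)$.
\end{itemize}
The right endpoint of an interval exceeds $1$ and determines $l$ and $c$, which gives (S1). No agent owns two arcs on the same level or on adjacent levels. Since $x(l,p)+c<x(l+1,1)$, this gives (S2). After adding agent $1$ with the interval $(0,1]$, we have a rooted system of size $m=x(\ell+1,1)=O(kv^3)$.

Consider the routes from $t=x(\ell,1)$, which end at $x(0,1)=1$. A point $x(l,p')$ can lie only in intervals of arcs of levels $l$ and $l+1$. Those of level $l+1$ move it to another point of level $l$. The interval of an arc $(p,q)$ of level $l$ contains it if and only if $p'\le p$, and then moves it to $x(l-1,q)$. So every route has length at least $\ell$, and a route of length $\ell$ uses exactly one arc of each level. These routes correspond bijectively to the choices, for all $i\in[k]$, of vertices $y_i,z_i$ and an edge $\{a_i,b_i\}$ with $a_i<b_i$ such that
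\[y_i\le a_i-\alpha_i,\qquad b_i+\beta_i\le z_i,\]
and the $2k$ vertices $y_1,z_1,\dots,y_k,z_k$ are distinct. Let $Z_{\alpha,\beta}$ be their number.

Subtracting the choices with $\alpha_i=1$ from those with $\alpha_i=0$ leaves the choices with $y_i=a_i$. In the same way, $\beta_i$ enforces $z_i=b_i$. Consequently,
\[\sum_{\alpha,\beta\in\{0,1\}^k}(-1)^{\sum_i(\alpha_i+\beta_i)}Z_{\alpha,\beta}\]
equals $k!$ times the number of matchings with $k$ edges.

Finally, compute $n_0$ with $\gamma(n_0)\ge2\ell+4$, which depends only on $k$, and put $M=\max\{32m^2,n_0\}$. For $n\ge M$, the error in \eqref{eq:estimate} is at most $n^{-2\ell-2}$. Lemma~\ref{lem:extract} thus yields all numbers $Z_{\alpha,\beta}$ from $2(\ell+1)4^k$ profiles, each with at most $(\ell+1)M$ agents. This is a fixed-parameter algorithm, and (ii) follows from Lemma~\ref{lem:match}.
\end{proof}

The error in (i) can be confined to a single axiom. For each $n$, draw $O(n^{2c+2}\log n)$ permutations once, and let the mechanism be the uniform mixture of the corresponding serial dictatorships. Given this list, the mechanism is computable exactly in polynomial time, and it is exactly strategyproof and \emph{ex post} efficient. By Hoeffding's inequality and a union bound over all $(n!)^n$ profiles, $n$ agents, and $2^n$ sets of houses, all its values $f_i(R,U)$ are with high probability within $n^{-c}/2$ of those of $\rsd$. It then treats equals equally up to $n^{-c}$.

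\begin{thebibliography}{13}

\bibitem[Aziz et~al.(2013)]{ABB13}
H.~Aziz, F.~Brandt, and M.~Brill.
The computational complexity of random serial dictatorship.
\emph{Economics Letters}, 121(3):341--345, 2013. arXiv:1304.3169.

\bibitem[Aziz and Mestre(2014)]{AM14}
H.~Aziz and J.~Mestre.
Parametrized algorithms for random serial dictatorship.
\emph{Mathematical Social Sciences}, 72:1--6, 2014.

\bibitem[Basteck and Ehlers(2025)]{BE25}
C.~Basteck and L.~Ehlers.
On (constrained) efficiency of strategy-proof random assignment.
\emph{Econometrica}, 93(2), 2025.

\bibitem[Ben~Zaquen and Holzman(2026)]{BH26}
M.~Ben~Zaquen and R.~Holzman.
The domain of RSD characterization by efficiency, symmetry, and strategy-proofness.
arXiv:2602.01224, 2026.

\bibitem[Bogomolnaia and Moulin(2001)]{BM01}
A.~Bogomolnaia and H.~Moulin.
A new solution to the random assignment problem.
\emph{Journal of Economic Theory}, 100(2):295--328, 2001.

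\bibitem[Brandt et~al.(2023)]{BGR23}
F.~Brandt, M.~Greger, and R.~Romen.
Towards a characterization of random serial dictatorship.
arXiv:2303.11976, 2023.

\bibitem[Chang and Chun(2017)]{CC17}
H.-I. Chang and Y.~Chun.
Probabilistic assignment of indivisible objects when agents have the same preferences except the ordinal ranking of one object.
\emph{Mathematical Social Sciences}, 90:80--92, 2017.

\bibitem[Cs\'aji and Pej\'o(2026)]{CP26}
G.~Cs\'aji and B.~Pej\'o.
Improving random serial dictatorship through correlated lotteries.
arXiv:2612.20677, 2026.

\bibitem[Curticapean(2013)]{C13}
R.~Curticapean.
Counting matchings of size $k$ is \#W[1]-hard.
In \emph{Proceedings of the 40th ICALP}, pages 352--363, 2013.

\bibitem[Dagum and Luby(1992)]{DL92}
P.~Dagum and M.~Luby.
Approximating the permanent of graphs with large factors.
\emph{Theoretical Computer Science}, 102(2):283--305, 1992.

\bibitem[Dinur et~al.(2005)]{DGKR05}
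I.~Dinur, V.~Guruswami, S.~Khot, and O.~Regev.
A new multilayered PCP and the hardness of hypergraph vertex cover.
\emph{SIAM Journal on Computing}, 34(5):1129--1146, 2005.

\bibitem[Saban and Sethuraman(2015)]{SS15}
D.~Saban and J.~Sethuraman.
The complexity of computing the random priority allocation matrix.
\emph{Mathematics of Operations Research}, 40(4):1005--1014, 2015.

\bibitem[Valiant(1979)]{V79}
L.~G. Valiant.
The complexity of enumeration and reliability problems.
\emph{SIAM Journal on Computing}, 8(3):410--421, 1979.

\end{thebibliography}

\end{document}
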